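\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\begin{center}
{\large On the passage from integral to local limit theorems\\ for nonstationary Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Keywords}: Markov chains, local limit theorem, rate of convergence, mixing, selfdecomposable laws.

\begin{center}
Abstract
\end{center}

We study when convergence in distribution of an additive functional of a nonstationary Markov chain implies the local limit theorem. The chain may be lower psi-mixing or, more generally, have one-step maximal correlation less than one. For regular normalizations, a logarithmic rate of convergence replaces all conditions on the summands. The local theorem then holds if and only if the characteristic function of the sum tends to zero at each nontrivial frequency, and otherwise it holds with an almost periodic correction. We find the critical rate in terms of the smoothness of the limit law, and the much slower critical rate for normal limits of lower psi-mixing chains. We also weaken the conditions on individual summands in the theorem of Merlev\`ede, Peligrad and Peligrad.

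\section{Introduction}

Suppose that normalized partial sums $S_n/B_n$ converge in distribution to a law with a continuous density. A local limit theorem asserts that this density also describes the probability that $S_n$ falls in an interval of fixed length. Prokhorov conjectured that, for independent integer valued summands, the local theorem follows from the central limit theorem together with asymptotic uniform distribution modulo every integer. Gamkrelidze (1964, 1968) disproved this. The sufficient conditions known for independent summands are surveyed by Szewczak and Weber (2023).

For nonstationary Markov chains, Dolgopyat and Sarig (2023) treated bounded functionals of uniformly elliptic chains, including arithmetic corrections of the kind found by Dolgopyat (2016) for independent summands. Merlev\`ede et al.\ (2021, 2022) allowed unbounded summands. The main theorem of their second paper concerns lower $\psi$-mixing chains and any limit law with integrable characteristic function. It requires two conditions on the summands, A and B, which we recall in Section 3. Recently Hafouta et al.\ (2026) considered bounded functionals under a one-sided Doeblin condition and, under a variance assumption, replaced Condition B by the divergence of a series.

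Each of these theorems for chains has a hypothesis, such as boundedness or Condition A, which controls the characteristic functions on a \emph{fixed} neighborhood of the origin. One may ask whether the integral theorem itself can provide this control. We show that it can, as soon as it holds with a very weak rate, and we determine how weak. If $B_n$ grows regularly and the limiting characteristic function decays like $|u|^{-\lambda}$, the rate $(\ln B_n)^{-\kappa}$ suffices for $\kappa>1+1/\lambda$, and in general does not suffice for $\kappa=1+1/\lambda$. For stable limits every $\kappa>1$ suffices. For normal limits of lower $\psi$-mixing chains $o(1/\ln\ln B_n)$ suffices and $O(1/\ln\ln B_n)$ does not. In all cases Condition B is replaced by a necessary and sufficient condition. As far as we know, these results are new for independent summands too. R\"ollin and Ross (2015) also pass from integral to local estimates, but they need a separate bound on the smoothness of the law of the sum.

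The proofs combine an almost exact infinitely divisible majorant of the characteristic function with an induction on scales. An iterated logarithm threshold already appears in the theorem of Cassels (1960) on sums of distinct integers. Logarithmic gains are summed over scales in the work of Kittle (2024) on self-similar measures.

Section 2 fixes the setting. Section 3 contains the results and examples, Section 4 the facts we need about mixing, and Section 5 the proofs.

\section{Preliminary considerations}

Let $(\xi_k)_{k\ge0}$ be a Markov chain with marginal laws $\PP_k$ and transition probabilities $Q_k(x,A)=\PP(\xi_k\in A\mid\xi_{k-1}=x)$. For real measurable $g_k$, put $X_k=g_k(\xi_k)$ and $S_n=X_1+\dots+X_n$. The lower $\psi$-mixing condition of Merlev\`ede et al.\ (2022) is that, for some $a>0$ and all $k\geq1$,
\begin{equation}\label{psi}
Q_k(x,\cdot)\ge a\,\PP_k\quad\text{for $\PP_{k-1}$-almost all }x.
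\end{equation}
Our standing assumption is weaker: there is $\rho\in(0,1)$ such that, for all $k$,
\begin{equation}\label{rho}
|\mathrm{corr}(U,V)|\le\rho\quad\text{for }U\in\mathbb L_2(\sigma(\xi_k)),\ V\in\mathbb L_2(\sigma(\xi_{k+1})).
\end{equation}
We put $\theta=(1-\rho)/(1+\rho)$. We also assume throughout that
\begin{equation}\label{conv}
S_n/B_n\Rightarrow L,\quad 0<B_n\to\infty,\quad f_L(u)=\E e^{iuL}\text{ is integrable},
\end{equation}
where $\Rightarrow$ is convergence in distribution. Let $h_L$ be the density of $L$, and let
\[
\lambda=\liminf_{u\to\infty}\frac{-\ln|f_L(u)|}{\ln u},\qquad
\Delta_n=\sup_F|\E F(S_n/B_n)-\E F(L)|,
\]
the supremum being over $1$-Lipschitz functions $F:\R\to[-1,1]$. Thus $\Delta_n$ is bounded by the Wasserstein distance and by a multiple of the Prokhorov distance. We shall see that $\lambda>1$ whenever $B_{n+1}/B_n\to1$.

The non-lattice local limit theorem is the statement that, for every continuous $g$ with compact support,
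\begin{equation}\label{nonlat}
\sup_{u\in\R}\Big|B_n\E g(S_n+u)-h_L(-u/B_n)\int g(x)\,dx\Big|\to0.
\end{equation}
When all $X_k$ take values in $h\Z$, the lattice local limit theorem is
\begin{equation}\label{lat}
\sup_{x\in h\Z}|B_n\PP(S_n=x)-h\,h_L(x/B_n)|\to0.
\end{equation}

To describe what happens when these fail, we write
\[
f_k(t)=\E e^{itX_k},\quad d_k=1-|f_k|^2,\quad D_n=\sum_{k=1}^nd_k,\quad \alpha_n=\sum_{k=1}^n\arg f_k,
\]
with $\arg0=0$, and $\varphi_{m,n}(t)=\E e^{it(S_n-S_m)}$, $\varphi_n=\varphi_{0,n}$. Define
\[
H=\{t:D_\infty(t)<\infty\},\qquad z(t)=\lim_{n\to\infty}e^{-i\alpha_n(t)}\varphi_n(t)\quad(t\in H).
\]
The limit is shown to exist in Section 5.1. Let $\mathcal G$ be the class of continuous integrable $g$ for which $\hat g(t)=\int e^{-itx}g(x)\,dx$ has compact support.

\section{Main Results}

Our first theorem imposes no condition on the individual summands.

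\begin{theorem}\label{main}
Assume (\ref{rho}), (\ref{conv}),
\begin{equation}\label{ratio}
B_{n+1}/B_n=1+o(1/\ln\ln B_n)
\end{equation}
and
\begin{equation}\label{rate}
\Delta_n=O((\ln B_n)^{-\kappa})\quad\text{for some }\kappa>1+1/\lambda.
\end{equation}
Then the following hold.

\textup{(a)} The local limit theorem (\ref{nonlat}) holds if and only if $\varphi_n(t)\to0$ for every $t\ne0$. If all $X_k$ take values in $h\Z$, then (\ref{lat}) holds if and only if $\varphi_n(t)\to0$ for $0<|t|\le\pi/h$.

\textup{(b)} In every case $H$ is countable, $|z|$ is summable over bounded subsets of $H$, and for $g\in\mathcal G$
\[
\sup_{u\in\R}\Big|B_n\E g(S_n+u)-h_L(-u/B_n)\sum_{t\in H}\hat g(t)z(t)e^{i(tu+\alpha_n(t))}\Big|\to0.
\]

\textup{(c)} In every case, if $\ell_n\to\infty$ and $\ell_n=o(B_n)$, then
\[
\sup_{x\in\R}\Big|\frac{B_n}{\ell_n}\PP(x\le S_n\le x+\ell_n)-h_L(x/B_n)\Big|\to0.
\]
When $\lambda<\infty$, condition (\ref{ratio}) can be replaced by $B_{n+1}/B_n\to1$.
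\end{theorem}

By Proposition \ref{factor} below, $\varphi_n(t)\to0$ whenever $\sum_k(1-|f_k(t)|^2)=\infty$. Condition (\ref{ratio}) holds, for instance, for $B_n=n^{1/p}(\ln n)^q$. For stable laws $\lambda=\infty$. For the normal law a far slower rate is enough.

\begin{theorem}\label{normal}
Assume (\ref{psi}), and (\ref{conv}) with $L$ standard normal. If (\ref{ratio}) holds and $\Delta_n=o(1/\ln\ln B_n)$, then \textup{(a)--(c)} hold.
\end{theorem}

Theorem 1 of Merlev\`ede et al.\ (2022) derives (\ref{nonlat}) or (\ref{lat}) from (\ref{psi}), (\ref{conv}) and the following two conditions.

\smallskip
\textbf{Condition A.} For some $\delta>0$, some Borel $G:[1,\infty)\to(0,\infty)$ with $e^{-G}$ integrable, and all large $n$, we have $\frac{a^2}{16}D_n(u/B_n)>G(|u|)$ when $1\le|u|\le\delta B_n$.

\textbf{Condition B.} Every $u\ne0$ (in the lattice case, $0<|u|\le\pi/h$) has a neighborhood on which $\frac{a^4}{16}D_n\ge c(u)\ln B_n$ for large $n$, where $c(u)>1$.
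\smallskip

The next theorem shows that the rates in Theorems \ref{main} and \ref{normal} are critical. It also shows that Condition A cannot simply be deleted.

\begin{theorem}\label{sharp}
In each of the following cases there are independent symmetric variables $X_k$ which satisfy (\ref{conv}) with $B_n=n$ and Condition B, but for which $B_n\sup_x\PP(x\le S_n\le x+1)\to\infty$:

\textup{(i)} $\lambda$ is any given number in $(1,\infty]$ and $\Delta_n=O((\ln B_n)^{-1-1/\lambda})$;

\textup{(ii)} $L$ is stable with any given index $p\in(0,1]$ and $\Delta_n=O((\ln B_n)^{-4^{-p}})$;

\textup{(iii)} $L$ is standard normal and $\Delta_n=O(1/\ln\ln B_n)$.
\end{theorem}

By (ii), no exponent $\kappa<1$ works for all stable laws. We do not determine the critical exponent of an individual non-normal stable law. We also leave open whether $B_{n+1}/B_n\to1$ suffices in Theorem \ref{main} when $\lambda=\infty$, and whether (\ref{rho}) suffices in Theorem \ref{normal}.

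When no rate is known, the same conclusions follow from a version of Condition A in which the neighborhood of the origin is allowed to shrink.

\smallskip
\textbf{Condition A$'$.} There are $0<c_0<\theta/2$, a function $G$ as in Condition A and a nonincreasing sequence $\delta_n>0$ such that, for all large $n$,
\[
c_0D_n(u/B_n)\ge G(|u|)\quad\text{for }1\le|u|\le\delta_nB_n,
\]
and, with $\Gamma(y)=\int_{\max(y,1)}^\infty e^{-G(u)}du$,
\begin{equation}\label{series}
\sum_n\Gamma(\delta_{n+1}B_n/8)\ln(\delta_n/\delta_{n+1})<\infty.
\end{equation}

\begin{theorem}\label{indiv}
Under (\ref{rho}), (\ref{conv}) and Condition A$'$, \textup{(a)--(c)} hold.
\end{theorem}

This contains Theorem 1 of Merlev\`ede et al.\ (2022). Indeed, under (\ref{psi}) we can take $\theta\ge a/2$ (Section 4), the series (\ref{series}) vanishes for constant $\delta_n$, and Condition B gives $D_\infty(u)=\infty$. For a power function $G$, the range $\delta B_n$ can be reduced to a power of $\ln\ln B_n$.

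\begin{corollary}\label{cor}
Assume (\ref{rho}), (\ref{conv}) and $\sup_nB_{n+1}/B_n<\infty$. Suppose that $D_n(u/B_n)\ge c|u|^p$ for $1\le|u|\le w_n$ and large $n$, where $c,p>0$ and $w_n^p/\ln\ln B_n\to\infty$. Then \textup{(a)--(c)} hold.
\end{corollary}

\subsection{Examples}

\textbf{Example 1.} Let $(\xi_k)$ satisfy (\ref{psi}) and have uniform marginals on $[-1,1]$. Put $X_k=2^{\lfloor\log_2k\rfloor}\operatorname{sign}\xi_k$, except that $X_k=\xi_k$ when $k=2^{2^j}$. By Proposition 13 in Peligrad (2012), $B_n^2=\operatorname{var}S_n$ is of order $n^3$. Dobrushin's central limit theorem (see Sethuraman and Varadhan, 2005) gives (\ref{conv}). Corollary \ref{cor} applies with $p=2$ and $w_n=c\sqrt n$, and the exceptional summands give $H=\{0\}$. So (\ref{nonlat}) holds. However, $D_n(2^{-j}\pi)=O(\ln\ln n)$ for each $j$. Hence Condition B fails, and so does Condition A with any monotone $G$.

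\medskip\noindent
\textbf{Example 2.} This is a variant of the construction in Gamkrelidze (1995). Let $\eta_k$ be i.i.d., equal to $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$. Put $X_k=F_j\eta_k$ for $2^{j-1}\le k<2^j$, where $F_j$ are the Fibonacci numbers. Corollary \ref{cor} applies as before. For the golden ratio $\tau$ we have $\tau F_j-F_{j+1}=O(\tau^{-j})$ and $\tau^2>2$. So $H$ contains the dense group $2\pi(\Z+\tau\Z)$. Since $f_k\ge1/3$, we have $z=\prod_kf_k>0$ on $H$. By (b), in the form (\ref{latform}) below, uniformly in $x\in\Z$,
\[
B_n\PP(S_n=x)=h_L(x/B_n)\sum_{t\in H\cap[0,2\pi)}z(t)\cos tx+o(1).
\]
The correction is almost periodic and is not periodic.

\medskip\noindent
\textbf{Example 3.} In Theorem \ref{main} it is not enough that $B_{n+1}/B_n$ be bounded. We use the heights $q_k=(3^k-1)/2$ of Chacon's transformation. Let $X_k=V_k-V_k'$, where all $V_k,V_k'$ are independent and uniform on $\{0,q_k,2q_k+1\}$, and let $B_n=3^{n+1}/2$. Comparison with ternary expansions gives $h_L(x)=(1-|x|)_+$ and $\Delta_n=O(n3^{-n})$. The gaps $q_k$ and $q_k+1$ differ by one, so $\inf_kd_k(t)>0$ for $0<|t|\le\pi$. But $V_1+\dots+V_n$ is uniform on $3^n$ distinct points, so $B_n\PP(S_n=0)=3/2\ne h_L(0)$.

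\section{Relation to mixing coefficients}

\textbf{Relation to lower $\psi$-mixing and to Doeblin's condition.}
Under (\ref{psi}) we can write $Q_k=a\PP_k+(1-a)R_k$, where the Markov kernel $R_k$ carries $\PP_{k-1}$ to $\PP_k$. On centered functions $Q_k=(1-a)R_k$, so the maximal correlation is at most $1-a$. This bound is due to Bradley; see Merlev\`ede et al.\ (2021). The maximal correlation is also at most the square root of Dobrushin's contraction coefficient (Sethuraman and Varadhan, 2005). Hence the one-sided Doeblin condition of Hafouta et al.\ (2026) implies (\ref{rho}) as well.

\medskip\noindent
\textbf{Consequences for characteristic functions.}
Write $\sd(U)=\|U-\E U\|_2$. For fixed $t$, which we omit from the notation, put
\[
v_k=\E(e^{itS_k}\mid\xi_{k+1}),\qquad x_k=|\varphi_k|,\qquad y_k=\sd(v_k).
\]
Thus $x_0=1$, $y_0=0$ and $\|v_k\|_2^2=x_k^2+y_k^2$.

\begin{lemma}\label{basic}
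The norms $\|v_k\|_2$ are nonincreasing, and for $0\le k<n$
\begin{align}
y_{k+1}^2&\le\rho^2(x_k^2+y_k^2-x_{k+1}^2),\label{r1}\\
y_{k+1}&\le\rho(\sqrt{d_{k+1}}\,x_k+y_k),\label{r2}\\
|\varphi_n-\varphi_k\varphi_{k,n}|&\le y_k\sum\nolimits_{j=k+1}^n\rho^{j-k-1}\sqrt{d_j},\label{r3}\\
|e^{-i(\alpha_n-\alpha_k)}\varphi_{k,n}-1|&\le(D_n-D_k)/(1-\rho).\label{r4}
\end{align}
\end{lemma}

\noindent\textbf{Proof.}
By (\ref{rho}), conditioning a function of $\xi_k$ on $\xi_{k\pm1}$ multiplies $\sd$ by at most $\rho$. Also $\sd(e^{itX_k}U)\le\sqrt{d_k}|\E U|+\sd(U)$. The Markov property gives $v_{k+1}=\E(v_ke^{itX_{k+1}}\mid\xi_{k+2})$, whence the monotonicity, (\ref{r1}) and (\ref{r2}). Similarly, $U_j=\E(e^{it(S_n-S_{j-1})}\mid\xi_j)$ satisfies $\sd(U_j)\le\sqrt{d_j}+\rho\sd(U_{j+1})$. Since $\varphi_n=\E(v_kU_{k+1})$, we get (\ref{r3}).

For (\ref{r4}) we may restart the chain and take $k=0$. By (\ref{r3}) and (\ref{r2}),
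\[
|e^{-i\alpha_j}\varphi_j-e^{-i\alpha_{j-1}}\varphi_{j-1}|\le1-|f_j|+\sqrt{d_j}\,y_{j-1}\le d_j+\sum_{l<j}\rho^{j-l}\frac{d_j+d_l}2.
\]
Now sum over $j$. $\square$

\section{Proofs}

The letters $c,C$ denote positive constants which may change from line to line. Let $\mathcal N$ be the cone of functions $\Psi(t)=\sigma^2t^2+\int(1-\cos tx)\nu(dx)$, with $\nu$ a L\'evy measure. These are the $\Psi$ for which $e^{-\Psi}$ is a symmetric infinitely divisible characteristic function. The cone contains $1-|f|^2$ for every characteristic function $f$. The following facts are standard; the second is Wiener's positivity argument.

\begin{lemma}\label{cone}
Let $\Psi\in\mathcal N$ and $\Phi=e^{-\Psi}$. Then $\sqrt\Psi$ is subadditive, and for $t\in\R$ and $r>0$
\begin{align}
\int_t^{t+r}\Phi&\le4\int_0^r\Phi,\label{wiener}\\
\int_{t-r}^{t+r}\Phi&\ge2\Phi(t)\int_0^r\Phi.\label{mean}
\end{align}
\end{lemma}

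\noindent\textbf{Proof.}
Subadditivity is Minkowski's inequality. The function $K(s)=(1-|s|/r)_+$ has a nonnegative Fourier transform. So Parseval's formula gives $\int K(s-t-r/2)\Phi(s)ds\le\int K\Phi$, and (\ref{wiener}) follows. Finally $\Psi(t+s)+\Psi(t-s)\le2\Psi(t)+2\Psi(s)$, so $\Phi(t+s)+\Phi(t-s)\ge2\Phi(t)\Phi(s)$. $\square$

\subsection{A preliminary general local limit theorem}

\begin{theorem}\label{general}
Assume (\ref{rho}) and (\ref{conv}). Suppose there are $c,r>0$ and $\Psi_n\in\mathcal N$ such that
\begin{equation}\label{P1}
|\varphi_n|\le e^{-\Psi_n-cD_n},\qquad\sup_nB_n\int_0^re^{-\Psi_n}<\infty,
\end{equation}
and that
\begin{equation}\label{P2}
\lim_{T\to\infty}\liminf_{n\to\infty}\inf_{T/B_n\le|t|\le1/T}D_n(t)=\infty.
\end{equation}
Then \textup{(a)--(c)} hold.
\end{theorem}

\noindent\textbf{Proof.}
By (\ref{P1}) and (\ref{wiener}), for each $K$,
\begin{equation}\label{P3}
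B_n\int_{-K}^K|\varphi_n|e^{cD_n}\le C_K.
\end{equation}

Let $t\in H$. By (\ref{r4}), $Z_n=e^{i(tS_n-\alpha_n(t))}$ is a Cauchy sequence in $\mathbb L_2$, so $z(t)=\lim\E Z_n$ exists. The covariance of $Z_k$ and $\exp(iv(S_n-S_{k+j})/B_n)$ has modulus at most $\rho^j$, and $S_{k+j}/B_n\to0$. Letting $n$, then $j$, then $k$ tend to infinity, we obtain
\begin{equation}\label{local}
e^{-i\alpha_n(t)}\varphi_n(t+v/B_n)\to z(t)f_L(v),\qquad v\in\R.
\end{equation}
Integrating the modulus over $|v|\le1$, for finitely many $t$ at a time, and using (\ref{P3}), we see that $|z|$ is summable over bounded subsets of $H$.

Fix $K,M>0$ and let $F=\{t:|t|\le K,\ D_\infty(t)\le M\}$. Take $T$ so large that $D_n>4M$ on $T/B_n\le|t|\le1/T$ for large $n$. Since $\sqrt{D_n}$ is subadditive, the points of $F$ are more than $1/T$ apart. Thus $F$ is finite and $H$ is countable. The compact sets $\{|t|\le K,\ D_n(t)\le M\}$ decrease to $F$. For large $n$ they lie within $1/T$ of $F$, and hence, by subadditivity again, within $T/B_n$ of $F$. By (\ref{P3}), the integral of $B_n|\varphi_n|$ over the rest of $[-K,K]$ is at most $C_Ke^{-cM}$.

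Let $g\in\mathcal G$, with $\hat g$ supported in $[-K,K]$. In the inversion formula
\[
B_n\E g(S_n+u)=\frac{B_n}{2\pi}\int\hat g(s)e^{isu}\varphi_n(s)\,ds,
\]
the interval $|s-t|\le T/B_n$, where $t\in F$, contributes
\[
\hat g(t)z(t)e^{i(tu+\alpha_n(t))}\frac1{2\pi}\int_{-T}^Tf_L(v)e^{ivu/B_n}dv+o(1)
\]
uniformly in $u$, by (\ref{local}). Letting $T\to\infty$ and then $M\to\infty$ proves (b).

If $\varphi_n(t)\to0$ for all $t\ne0$, then $z=0$ on $H\setminus\{0\}$, and (\ref{nonlat}) holds for $g\in\mathcal G$. Fix $g_*\in\mathcal G$ with $g_*(x)\ge(1+x^2)^{-1}$, for instance a multiple of the sum of two shifted Fej\'er kernels. If $g$ is continuous with compact support and $\varepsilon>0$, convolution with a Schwartz approximate identity from $\mathcal G$ gives $\tilde g\in\mathcal G$ with $|g-\tilde g|\le\varepsilon g_*$. Hence (\ref{nonlat}) holds for $g$. In the lattice case $H$, $z$ and $\alpha_n$ have period $2\pi/h$. Taking $g(x)=(h\sin(\pi x/h)/\pi x)^2$ in (b), we get, uniformly in $x\in h\Z$,
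\begin{equation}\label{latform}
B_n\PP(S_n=x)=h\,h_L(x/B_n)\sum_{t\in H\cap[0,2\pi/h)}z(t)e^{i(\alpha_n(t)-tx)}+o(1).
\end{equation}
This proves sufficiency in (a).

For necessity, let $g$ be a continuous probability density with compact support or, in the lattice case, the uniform density on $[0,h)$. The densities $x\mapsto B_n\E g(S_n-B_nx)$ converge pointwise to $h_L$, hence in $\mathbb L_1$. Therefore $\varphi_n(t)\hat g(t)-f_L(B_nt)\to0$. For each $t$ in (a) we can arrange $\hat g(t)\ne0$, so $\varphi_n(t)\to0$.

Finally, (\ref{P2}) and (\ref{P3}) give $\lim_T\limsup_nB_n\int_{T/B_n\le|t|\le1/T}|\varphi_n|=0$. For $g\in\mathcal G$, the function $\hat g(\ell_nt)$ eventually vanishes for $|t|>1/T$, and $\hat g(\ell_nv/B_n)\to\hat g(0)$. The argument above, with $F=\{0\}$, gives (\ref{nonlat}) for $S_n/\ell_n$ and $B_n/\ell_n$. Approximating the indicator of $[0,1]$ from both sides yields (c). $\square$

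\subsection{Bounds on the characteristic function}

The first bound sharpens Proposition 10 of Merlev\`ede et al.\ (2022). The constant $\theta$ is the one in the variance inequality of Peligrad (2012), and the quadratic form is suggested by the method of Le\'on and Perron (2004).

\begin{proposition}\label{factor}
Let $N_k=x_k^2+y_k^2/\rho$. Then $N_k\le(1-\theta d_k)N_{k-1}$. In particular $|\varphi_n|\le\exp(-\theta D_n/2)$.
\end{proposition}

\noindent\textbf{Proof.}
Write $x=x_{k-1}$, $y=y_{k-1}$, $f=|f_k|$, $d=d_k$. By (\ref{r3}), $x_k\le fx+\sqrt d\,y$. So, by (\ref{r1}),
\begin{align*}
N_k&\le(1-\rho)(fx+\sqrt d\,y)^2+\rho(x^2+y^2)\\
&=(1-\theta d)N_{k-1}-\frac\theta\rho\big(\rho\sqrt d\,x-(1+\rho)fy\big)^2-\theta dy^2.\qquad\square
\end{align*}

This bound may lose a constant factor in the exponent, and such a loss would change the critical value of $\kappa$. The next majorant is almost exact wherever $|\varphi_k|$ varies slowly with $k$.

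\begin{proposition}\label{major}
For $\gamma\in(0,1)$ there are $c,C,\delta>0$ and functions $\Psi_n$, with $\Psi_0=0$ and $\Psi_n-\Psi_{n-1}\in\mathcal N$, such that:

\textup{(i)} $\Psi_n\le CD_n$ and $|\varphi_n|\le\exp(-\Psi_n-cD_n)$ on $\R$;

\textup{(ii)} if $|\varphi_{k-1}(t)|^2\le(1+\delta)|\varphi_k(t)|^2$ for $1\le k\le n$, then
\[
\Psi_n(t)-\Psi_m(t)\ge\gamma\ln|\varphi_m(t)/\varphi_n(t)|-C\quad\text{for }0\le m\le n.
\]
\end{proposition}

\noindent\textbf{Proof.}
Take $\varepsilon\in(0,1/2)$ with $(1-\varepsilon)(1-2\varepsilon)\ge\gamma$. Let $\ell$ be a large integer with $\rho^{2\ell}\le1/12$. In this proof the constants $C$ depend only on $\rho$. Put
\[
e_k=1-|\varphi_{k,k+\ell}|^2,\qquad E_n=\frac1\ell\sum_{0\le k\le n-\ell}e_k,\qquad\Psi_n=\frac{1-\varepsilon}2E_n.
\]
By (\ref{r4}), $E_n\le2D_n/(1-\rho)$. Fix $n$ and $t$, and let $b_k=\rho^{-1}\sum_{j=1}^n\rho^{|j-k|/2}\sqrt{d_j}$. The Cauchy--Schwarz inequality gives
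\begin{equation}\label{bk}
b_k\le C,\qquad\sum_{k=0}^nb_k^2\le CD_n,\qquad\sum_{k=m}^nb_k^2\le C(D_n-D_m+1).
\end{equation}
For $k\le n-\ell$, Lemma \ref{basic} gives
\begin{equation}\label{block}
\big|x_{k+\ell}-|\varphi_{k,k+\ell}|x_k\big|\le b_ky_k,\qquad y_{k+\ell}\le\rho^\ell y_k+b_{k+\ell}\|v_k\|_2.
\end{equation}
Since $\exp(-e_k)\ge\max(|\varphi_{k,k+\ell}|^2,1/3)$, it follows that
\begin{align*}
\|v_{k+\ell}\|_2^2&\le(|\varphi_{k,k+\ell}|^2+2b_k^2)(x_k^2+y_k^2/2)+y_k^2/6+2b_{k+\ell}^2\|v_k\|_2^2\\
&\le(\exp(-e_k)+2b_k^2+2b_{k+\ell}^2)\|v_k\|_2^2\\
&\le\exp(-e_k+6b_k^2+6b_{k+\ell}^2)\|v_k\|_2^2.
\end{align*}
We iterate along each residue class modulo $\ell$ and take the geometric mean of the $\ell$ resulting bounds on $\|v_n\|_2^2$. This yields $|\varphi_n|^2\le\exp(-E_n+CD_n/\ell)$. Combine this with $|\varphi_n|^2\le\exp(-\theta D_n)$, with exponents $1-\varepsilon$ and $\varepsilon$. For large $\ell$ we obtain (i) with $c=\varepsilon\theta/4$.

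For (ii), choose $\delta$ with $\rho(1+\delta)\le1$ and $(1+\delta)^{-\ell}\ge1-\varepsilon$. By (\ref{r2}), $y_k/x_k\le\sqrt\rho(\sqrt{d_k}+y_{k-1}/x_{k-1})$, so $y_k\le b_kx_k$. Put $s=x_{k+\ell}/x_k$. Then $s^2\ge1-\varepsilon$, and $|\varphi_{k,k+\ell}|\le s+b_k^2$ by (\ref{block}). If $s\le1$, then $e_k\ge1-s^2-2b_k^2$, and hence
\[
e_k\ge(1-\varepsilon)\ln(x_k^2/x_{k+\ell}^2)-2b_k^2.
\]
For $s>1$ the last inequality is trivial.

Let $A=\ln(x_m^2/x_n^2)$. We may assume $A>1$. As $\ell\ln(1+\delta)\le1$, we then have $n-m>\ell$ and
\[
\sum_{k=m}^{n-\ell}\ln\frac{x_k^2}{x_{k+\ell}^2}=\sum_{j=0}^{\ell-1}\ln\frac{x_{m+j}^2}{x_{n-j}^2}\ge\ell(A-1).
\]
By Proposition \ref{factor}, $\theta(D_n-D_m)\le\ln(N_m/N_n)\le A+C$. With (\ref{bk}) we conclude that $E_n-E_m\ge(1-\varepsilon-C/\ell)A-C$. This is (ii) when $\ell\ge C/\varepsilon$. $\square$

\subsection{Proof of Theorem \ref{main}}

For $y\ge0$ let $m(y)$ be the largest $m\ge0$ such that $B_1,\dots,B_m\le y$. Thus $B_{m(y)+1}>y$, and $B_n>y$ implies $n>m(y)$. Put $\Lambda=-\ln|f_L|$.

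\begin{lemma}\label{limit}
If $B_{n+1}/B_n\to1$, then $\lambda>1$ and $\Lambda$ is finite and strictly increasing on $[0,\infty)$. For $s>1$, $0\le u\le v$ and $0<b<\lambda$,
\begin{gather}
\Lambda(su)\le s^4\Lambda(u),\qquad\Lambda(su)\le\Lambda(u)+2\lambda\ln s,\label{up}\\
\Lambda(v)-\Lambda(u)\ge b\ln\frac{1+v}{1+u}-C_b.\label{low}
\end{gather}
\end{lemma}

\noindent\textbf{Proof.}
We first check that $L$ is selfdecomposable; compare Bradley and Jurek (2014). Fix $q\in(0,1)$ and $u$, and take $t=u/B_n$, $m=m(qB_n)$. For each fixed $j$ we have $\varphi_{m-j}(t)\to f_L(qu)$. By (\ref{r1}),
\[
y_m^2\le\sum\nolimits_{j=1}^m\rho^{2j}(x_{m-j}^2-x_{m-j+1}^2)\to0.
\]
So, by (\ref{r3}), any limit point $L'$ of the tight sequence $(S_n-S_m)/B_n$ satisfies $f_L(u)=f_L(qu)f_{L'}(u)$ for all $u$.

A selfdecomposable law is infinitely divisible, with L\'evy density $k(x)/|x|$, where $k(x)$ and $k(-x)$ are nonincreasing in $x>0$ (Sato, 1999, Corollary 15.11). Writing $k(x)+k(-x)=\mu((x,\infty))$ almost everywhere, we get for $u\ge0$
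\[
\Lambda(u)=\sigma^2u^2+\int I(ux)\mu(dx),\qquad I(y)=\int_0^y\frac{1-\cos w}w\,dw.
\]
The function $I$ is strictly increasing, and $I(y)=\ln(1+y)+O(1)$. Averaging $1-\cos y\le2(1-\cos w)+2(1-\cos(y-w))$ over $w\in[0,y]$ gives $yI'(y)\le4I(y)$. Also $yI'(y)\le2$.

Let $\lambda'$ be the total mass of $\mu$ if $\sigma=0$, and $\lambda'=\infty$ otherwise. The bounds on $I'$ give (\ref{up}) with $\lambda'$ in place of $\lambda$. For $b<\lambda'$ we get (\ref{low}) by keeping only the Gaussian term, or only the part of $\mu$ on a compact subset of $(0,\infty)$ of mass at least $b$. If $\lambda'<\infty$, then $\Lambda(u)\le\lambda'\ln(1+u)+C$, so the integrability of $f_L$ forces $\lambda'>1$. These bounds also show that $\lambda=\lambda'$. $\square$

\medskip
Choose $b\in(1,\lambda)$ and $\beta>1$ with $\beta(1+1/b)<\kappa$. Then choose $\gamma<1$ with
\[
p:=\gamma b>1,\qquad r:=\gamma\beta>1,
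\]
and take $\Psi_n$ from Proposition \ref{major}. We verify (\ref{P1}) and (\ref{P2}).

\medskip\noindent\emph{Step 1. The information given by the rate.}
For small $t>0$ put $\tau=\ln(1/t)$, define $\omega(t)>0$ by $\Lambda(\omega(t))=\beta\ln\tau$, and let $R(t)=\omega(t)/t$. By (\ref{low}), $\omega(t)\le C\tau^{\beta/b}$. We claim that, as $t\to0$,
\begin{equation}\label{track}
|\varphi_k(t)|=(1+o(1))e^{-\Lambda(yt)}
\end{equation}
uniformly in $0\le k\le m(R(t))$ and in $y$ between $B_k$ and $B_{k+1}$, where $B_0=0$.

If $B_k<t^{-1/2}$, both sides tend to $1$, because $(S_k/B_k)_{k\geq1}$ is tight. Otherwise $\ln B_k\ge\tau/2$ and $B_kt\le\omega(t)$. Then (\ref{rate}) gives
\[
|\varphi_k(t)-f_L(B_kt)|\le2(1+\omega(t))\Delta_k=o(\tau^{-\beta}),
\]
while $|f_L(B_kt)|\ge\tau^{-\beta}$. Moreover, by (\ref{up}) and (\ref{ratio}),
\[
|\Lambda(yt)-\Lambda(B_kt)|\le C|B_{k+1}/B_k-1|\ln\tau=o(1).
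\]
If $\lambda<\infty$, the factor $\ln\tau$ can be omitted by the second bound in (\ref{up}), so $B_{k+1}/B_k\to1$ suffices. This proves (\ref{track}).

By (\ref{track}), Proposition \ref{major}(ii) applies for all $n\le m(R(t))$. Hence, for all small $t$ and $0\le x\le y\le R(t)$,
\begin{equation}\label{window}
\Psi_{m(y)}(t)-\Psi_{m(x)}(t)\ge\gamma(\Lambda(yt)-\Lambda(xt))-C.
\end{equation}
Take $x=0$ and $y=\min(B_n/2,R(t))$. For $T/B_n\le t\le1/T$ we get
\[
CD_n(t)\ge\Psi_n(t)\ge\gamma\min(\Lambda(T/2),\beta\ln\ln T)-C,
\]
which is (\ref{P2}).

\medskip\noindent\emph{Step 2. Dyadic scales.}
The function $R$ is continuous and strictly decreasing. For large $j$ define $s_j$ by $R(s_j)=2^j$. Since $\omega(t)$ increases as $t$ decreases,
\[
s_j/2\le s_{j+1}<s_j,\qquad\ln(1/s_j)\sim j\ln2,\qquad2^js_j\le Cj^{\beta/b}.
\]
For $i\le j$ put $\Phi_{i,j}=\exp(\Psi_{m(2^i)}-\Psi_{m(2^j)})$. By (\ref{window}) and (\ref{low}),
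\begin{equation}\label{inner}
\Phi_{i,j}(t)\le C\Big(\frac{1+2^it}{1+2^jt}\Big)^p\le C(1+2^jt)^{-p}+C2^{-p(j-i)},\qquad0\le t\le s_j.
\end{equation}
If $i<j$ and $s_j\le t\le s_{j-1}$, we use (\ref{window}) with $x=2^i$ and $y=R(t)\in[2^{j-1},2^j]$. When $2^it\ge1$ we apply (\ref{low}). When $2^it<1$ we use $\Lambda(yt)=\beta\ln\tau$ and $\Lambda(xt)\le\Lambda(1)$. In both cases
\begin{equation}\label{band}
\Phi_{i,j}(t)\le C(2^{-p(j-i)}+j^{-r}),\qquad s_j\le t\le s_{j-1}.
\end{equation}

\medskip\noindent\emph{Step 3. Induction on scales.}
Let $l$ be a positive integer. For large $i\le J$ put
\[
M_i=2^J\int_0^{s_{i+l}}\Phi_{i,J}.
\]
We cover the range of integration by $[0,s_J]$ and the intervals $[s_j,s_{j-1}]$, $i+l<j\le J$. On $[s_j,s_{j-1}]$ we write $\Phi_{i,J}=\Phi_{i,j}\Phi_{j,J}$. This interval has length at most $2^ls_{j+l}$, so $2^J\int_{s_j}^{s_{j-1}}\Phi_{j,J}\le2^{l+2}M_j$ by (\ref{wiener}). Set
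\[
q=(p-1)/2,\qquad W_i=1+J^{\beta/b}2^{-q(J-i)}.
\]
Then (\ref{inner}) and (\ref{band}) give, with $C_1$ independent of $i,J,l$,
\begin{equation}\label{rec}
M_i\le C_1W_i+C_12^l\sum_{i+l<j\le J}(2^{-p(j-i)}+j^{-r})M_j.
\end{equation}
Since $W_j\le2^{q(j-i)}W_i$ and $J/j\le1+J-j$,
\[
2^l\sum_{i+l<j\le J}2^{-p(j-i)}W_j\le C2^{-ql}W_i,\qquad
\sum_{i<j\le J}j^{-r}W_j\le Ci^{1-r}+CJ^{\beta/b-r}.
\]
Here $r>1$ and $r>\beta/b$. So we can choose first $l$ and then $i_1$ such that
\[
C_12^l\sum_{i+l<j\le J}(2^{-p(j-i)}+j^{-r})W_j\le W_i/2\quad\text{whenever }i_1\le i\le J.
\]
Downward induction in (\ref{rec}) now yields $M_i\le2C_1W_i$ for $i_1\le i\le J$. In particular $M_{i_1}$ is bounded uniformly in $J$. If $2^J<B_n\le2^{J+1}$, then $e^{-\Psi_n}\le\Phi_{i_1,J}$, so $B_n\int_0^{s_{i_1+l}}e^{-\Psi_n}\le2M_{i_1}$. This proves (\ref{P1}), and Theorem \ref{general} applies. $\square$

\subsection{Proof of Theorem \ref{indiv} and Corollary \ref{cor}}

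Take $\Psi_n=c_0D_n$ and $\Phi_n=e^{-\Psi_n}$. The first part of (\ref{P1}) follows from Proposition \ref{factor}. By that proposition and tightness, $D_m(u/B_m)$ is bounded uniformly in $m$ for $u$ near $0$, and hence, by subadditivity, for $|u|\le1$. So $\Phi_m\ge c$ on $[0,1/B_m]$, and by (\ref{mean})
\begin{equation}\label{mean2}
\Phi_m(t)\le CB_m\int_{t-1/B_m}^{t+1/B_m}\Phi_m.
\end{equation}

For $0<s\le\delta_1/4$ let $n(s)=\sup\{m:\delta_m\ge4s\}$ and $\eta(s)=\Gamma(sB_{n(s)}/2)$, where $B_\infty=\infty$. By (\ref{series}), $\int_0^{\delta_1/4}\eta(s)\,ds/s<\infty$. Hence there is $s_0$ such that $\sum_j\eta(s_j)<\infty$, where now $s_j=2^{-j}s_0$. In particular $s_jB_{n(s_j)}\to\infty$.

Fix a large $j_0$, and consider those $j\ge j_0$ for which $s_jB_n\ge2$. With $m=\min(n,n(s_j))$ we have $s_jB_m\ge2$ and $4s_j\le\delta_m$. Therefore
\[
B_m\int_{s_j/2}^{4s_j}\Phi_m\le\eta_{j,n}:=\eta(s_j)+\int_{s_jB_n/2}^{4s_jB_n}e^{-G},\qquad\sum_j\eta_{j,n}\le C.
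\]
By (\ref{mean2}), $\Phi_n\le\Phi_m\le C\eta_{j,n}$ on $[s_j,2s_j]$, which gives (\ref{P2}). Next write $\Phi_n=\Phi_m\cdot(\Phi_n/\Phi_m)$. Apply (\ref{mean2}) to the first factor, change the order of integration, and apply (\ref{wiener}) to the second factor. We obtain
\[
\int_{s_j}^{2s_j}\Phi_n\le C\eta_{j,n}\int_0^{1/B_m}\frac{\Phi_n}{\Phi_m}\le C\eta_{j,n}\int_0^{s_j}\Phi_n.
\]
The smallest $s_j$ under consideration is less than $4/B_n$. So
\[
B_n\int_0^{2s_{j_0}}\Phi_n\le4\prod\nolimits_j(1+C\eta_{j,n})\le C,
\]
and Theorem \ref{indiv} follows from Theorem \ref{general}.

For the corollary take $c_0=\theta/4$ and $G(u)=c_0cu^p$. Let $B_n^*=\max_{k\le n}B_k$ and, for large $n$, $\delta_n=M(\ln\ln B_n^*)^{1/p}/B_n^*$. Eventually $\delta_n$ is nonincreasing and $\delta_nB_n\le M(\ln\ln B_n)^{1/p}\le w_n$. The $n$th term of (\ref{series}) vanishes unless $B_{n+1}=B_{n+1}^*$, and then $B_n\ge cB_{n+1}^*$. For large $M$ this term is at most $C(\ln B_{n+1}^*-\ln B_n^*)/(\ln B_{n+1}^*)^2$, which is summable. $\square$

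\subsection{Proof of Theorem \ref{normal}}

Let $B$ be large, $n=m(B)$, and
\[
\varepsilon=B^{-1}+\sup\{\Delta_k+|B_{k+1}/B_k-1|:B_k\ge\sqrt B/2\}=o(1/\ln\ln B).
\]
We shall prove that
\begin{equation}\label{goal}
D_n(t)\ge cB^2t^2\quad\text{for }|t|\le c/(B\sqrt\varepsilon).
\end{equation}
Since $D_k\ge D_{m(B_k/2)}$, the theorem then follows from Corollary \ref{cor} with $p=2$.

Let $|t|\le2/B$, and let $m$ be the last index below $n$ with $B_m\le\sqrt B$. For $m\le k\le n$ we have $x_k^2=\exp(-B_k^2t^2)+O(\varepsilon)$. In particular $1-x_m^2=O(\varepsilon)$, so $y_m^2=O(\varepsilon)$ and, by Proposition \ref{factor}, $D_m=O(\varepsilon)$. For $m<k\le n$ we have $x_{k-1}^2-x_k^2=O(\varepsilon)$. Then $y_k^2=O(\varepsilon)$ by (\ref{r1}), and $\theta d_k\le1-N_k/N_{k-1}=O(\varepsilon)$. Altogether,
\begin{equation}\label{small}
\max_{k\le n}d_k(t)\le C\varepsilon,\qquad D_n(t)\le C,\qquad|\varphi_n(t)|^2=e^{-B^2t^2}+O(\varepsilon).
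\end{equation}

We apply Doeblin's splitting to two independent copies of the chain. Put $Y_k=X_k-X_k'$ and $q=a^2/2$. By (\ref{psi}),
\[
Q_k\otimes Q_k=q\,\PP_k\otimes\PP_k+(1-q)R_k,
\]
where the Markov kernel $R_k$ carries $\PP_{k-1}\otimes\PP_{k-1}$ to $\PP_k\otimes\PP_k$ and commutes with the exchange of the copies. So the pair can be generated as follows. Each $k\in\{2,\dots,n\}$ starts a new block with probability $q$, independently. This defines a random partition $\Pi$ of $\{1,\dots,n\}$ into intervals. In each block the pair starts afresh from its marginal law and moves by the kernels $R_k$.

Given $\Pi$, the block sums $Y_I=\sum_{k\in I}Y_k$ are independent and symmetric, and each $Y_k$ has its unconditional law. Put
\[
e_I(t)=\E(1-\cos tY_I\mid\Pi)\le|I|\sum_{k\in I}d_k(t),\qquad V(t)=\sum_{I\in\Pi}e_I(t).
\]
The length of the block containing $k$ has geometric tails, uniformly in $k$. By (\ref{small}), $\E V(t)\le C$ and $\E\sum_Ie_I^2\le C\sum_kd_k^2\le C\varepsilon$. Since $|\varphi_n|^2=\E\prod_I(1-e_I)$, we obtain
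\[
\E e^{-V(t)}=e^{-B^2t^2}+O(\varepsilon),\qquad|t|\le2/B.
\]

Now let $|t|\le1/B$ and
\[
W=4V(t)-V(2t)=2\sum_{I\in\Pi}\E((1-\cos tY_I)^2\mid\Pi).
\]
By $W\le e^W-1$ and Jensen's inequality,
\[
\E(We^{-4V(t)})\le\E e^{-V(2t)}-(\E e^{-V(t)})^4\le C\varepsilon.
\]
The event that $\{k\}$ is a block has probability at least $q^2$. By Jensen's inequality on this event, $\E(e^{-4V(t)};\{k\}\in\Pi)\ge q^2\exp(-4\E V(t)/q^2)\ge c$. Keeping only the singletons in $W$, we get $\sum_k\E(1-\cos tY_k)^2\le C\varepsilon$. Averaging over $t\in[0,1/B]$ yields
\[
\sum\nolimits_{k\le n}\E\min(1,Y_k^4/B^4)\le C\varepsilon.
\]
On the other hand, (\ref{r4}) and (\ref{small}) give
\[
2\sum\nolimits_{k\le n}\E\min(1,Y_k^2/B^2)\ge D_n(1/B)\ge c.
\]
If $K\sqrt\varepsilon\le1$, the events $|Y_k|>KB\sqrt\varepsilon$ contribute at most $C/K^2$ to this last sum. So, for a large fixed $K$,
\[
\sum\nolimits_{k\le n}\E(Y_k^2;|Y_k|\le KB\sqrt\varepsilon)\ge cB^2.
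\]
As $d_k(t)=\E(1-\cos tY_k)$, this proves (\ref{goal}). $\square$

\subsection{Proof of Theorem \ref{sharp}}

\emph{Construction.} For $u\ge0$ define $\phi(u)$ as follows. In case (i) it is $\lambda\min(u,1)$ if $\lambda<\infty$, and $\frac12\ln(1+u)$ if $\lambda=\infty$. In case (ii) it is $pu^p$, and in case (iii) it is $u^2$. Let $\Lambda(u)=\int_0^{|u|}\phi(s)\,ds/s$ and $f_L=e^{-\Lambda}$. For $j\ge2$ define $\omega_j>0$ by $\Lambda(\omega_j)=\ln j$, and put $R_j=2^j\omega_j$. Let $[t]_x=|t|$ for $x\le R_2$. For $R_j<x\le R_{j+1}$ let
\[
[t]_x=\operatorname{dist}(t,2^{-j}\Z)\ \text{ in (i), (ii)},\qquad[t]_x=\frac{|\sin(2^j\pi t)|}{2^j\pi}\ \text{ in (iii)}.
\]
The functions $t\mapsto\phi(x[t]_x)$ belong to $\mathcal N$. This is clear in (iii). In the other cases $\phi$ is concave and nondecreasing, and we apply P\'olya's criterion to $\exp(-s\phi(x[t]_x))$, $s>0$. By this criterion, a continuous even nonnegative function, equal to $1$ at $0$, is a characteristic function if it is convex and nonincreasing on $[0,\infty)$, or if it has period $P$ and is convex and nonincreasing on $[0,P/2]$. Consequently $\Lambda\in\mathcal N$, and there are independent symmetric $X_k$ with
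\[
\varphi_n(t)=\exp(-\Lambda_n(t)-t^2\ln^2n),\qquad\Lambda_n(t)=\int_0^n\phi(x[t]_x)\frac{dx}x.
\]
The Gaussian factors alone give $D_n(t)\ge ct^2\ln^2n$ for $t$ in a bounded set. So Condition B holds. These factors change $\Delta_n$ by $O(n^{-1}\ln n)$, and we omit them when estimating $\Delta_n$.

\medskip\noindent\emph{Failure of the local theorem.}
We have $[t]_x\le|t|$, and $[2^{-j}]_x=0$ for $x>R_j$. Hence $\varphi_n\ge c$ on $[0,1/n]$, and $\varphi_n(2^{-j})\ge c/j$ when $2^j\ge\ln n$. By (\ref{mean}),
\[
n\int_0^1\varphi_n\ge c\sum_{\ln n\le2^j\le n/4}\frac1j\to\infty.
\]
Since $\varphi_n\ge0$, the inversion formula for $g(x)=(\sin x/x)^2$ gives
\[
\int_0^1\varphi_n\le C\E g(S_n)\le C\sup_x\PP(x\le S_n\le x+1).
\]

It remains to bound $\Delta_n$. Let $R_J<n\le R_{J+1}$, so that $J$ is of order $\ln n$. We use the elementary inequality
\begin{equation}\label{L1}
\|F\|_1\le C(\|\hat F\|_2+\|(\hat F)'\|_2).
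\end{equation}

\medskip\noindent\emph{The rate in cases (i) and (ii).}
The function $\zeta(t)=e^{-\Lambda_n(t)}-e^{-\Lambda(nt)}$ vanishes for $|t|\le2^{-J-1}$. Take a smooth even $\chi$, supported in $1\le|t|\le4$, with $\sum_{j\in\Z}\chi(2^jt)=1$ for $t\ne0$. Define $F_j$ by $\hat F_j(t)=\chi(2^jt)\zeta(t)/(it)$. The signed measure with transform $\zeta$ is the weak sum $\sum_{j\le J+2}F_j'$. So $\Delta_n\le n^{-1}\sum_{j\le J+2}\|F_j\|_1$.

We always have $\|F_j\|_1\le C2^j$. Let $4\le j\le J+2$. On the support of $\chi(2^jt)$ we have $[t]_x=|t|$ for $x\le R_{j-2}$. There, each of the two terms of $\zeta$ is $e^{-\Lambda(R_{j-2}t)}$ times a characteristic function. Convolution with a probability measure does not increase the $\mathbb L_1$ norm. So, rescaling and using (\ref{L1}),
\[
\|F_j\|_1\le C2^j\varepsilon_{j-2},\qquad\text{where }\varepsilon_j=(1+\phi(\omega_j))e^{-\Lambda(\omega_j/4)}.
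\]
Thus $\Delta_n\le C(2^J\omega_J)^{-1}(1+\sum_{j=2}^J2^j\varepsilon_j)$.

If $\lambda<\infty$, then $\omega_j$ is of order $j^{1/\lambda}$ and $\varepsilon_j\le C/j$, so $\Delta_n=O(J^{-1-1/\lambda})$. In case (i) with $\lambda=\infty$, we have $\Lambda(\omega)-\Lambda(\omega/4)\le(\ln2)\ln(1+\omega)$. So $\varepsilon_j\le C\omega_j/j$ and $\Delta_n=O(1/J)$. In case (ii), $\omega_j=(\ln j)^{1/p}$ and $\varepsilon_j\le C\omega_jj^{-4^{-p}}$, so $\Delta_n=O(J^{-4^{-p}})$.

\medskip\noindent\emph{The rate in case (iii).}
Put $T=\omega_J^2=2\ln J$ and $A(u)=\Lambda_n(u/n)$. Since $4^J/n^2\le1/T$, Taylor's formula for $\sin^2$ gives
\[
A(u)=u^2/2+O(u^4/T),\qquad A'(u)=u+O(|u|^3/T).
\]
For $1\le u\le T$ choose $j$ with $2^{-j-1}<t=u/n\le2^{-j}$. Then $j\ge J/2$ for large $n$, and $[t]_x\ge2t/\pi$ for $x\le R_j$. So $A(u)\ge c\min(u^2,\omega_j^2)\ge cu$. It follows that $e^{-A(u)}-e^{-u^2/2}$ and its derivative are $O(T^{-1}e^{-c|u|})$ on $[-T,T]$.

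Add to both variables an independent $U/T$, where $\E|U|<\infty$ and the characteristic function of $U$ vanishes outside $[-1,1]$. This changes $\Delta_n$ by $O(1/T)$. By (\ref{L1}), the resulting densities differ by $O(1/T)$ in $\mathbb L_1$. Hence $\Delta_n=O(1/\ln\ln n)$. $\square$

\end{document}
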